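\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{\mathbb E}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\range}{\operatorname{range}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dd}{\,\mathrm d}

\title{Power iteration and truncation in the randomized SVD:\\ Sharp spectral-norm error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The randomized SVD is usually run with a few power iterations and then truncated to the target rank. This paper sharpens the spectral-norm analysis of Halko, Martinsson, and Tropp for the whole procedure.
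(i) For every number of iterations, we identify the worst-case tail probabilities of the untruncated error, and we give an explicit bound on the mean that is asymptotically attained at every aspect ratio. This answers a question of Witten and Cand\`es.
(ii) We show that the additive penalty for truncation is unnecessary, with no assumption on singular value gaps. One ingredient is a deterministic inequality that replaces the Frobenius norm in a bound of Gu by the spectral norm.
(iii) For the basic algorithm, we bound the mean error by a function of the full spectrum that is asymptotically exact.
\end{abstract}

\section{Overview}

The randomized SVD approximates a matrix inside a subspace spanned by a few random samples of its range. Its standard error analysis is due to Halko, Martinsson, and Tropp~\cite{HMT}. That analysis loses accuracy in three places: in the estimates for Gaussian matrices, in the passage to the power scheme, and in the truncation step. The purpose of this paper is to recover these losses.

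\subsection{The algorithm and its standard guarantees}

Let $A$ be an $m\times n$ matrix with singular values $\sigma_1\ge\sigma_2\ge\cdots$. Choose a target rank $k$, an oversampling parameter $p$, and an exponent $q\ge0$. Throughout,
\[
r=\min\{m,n\},\qquad \ell=k+p,\qquad s=2q+1 .
\]
The algorithm draws an $n\times\ell$ standard Gaussian matrix $\Omega$ and forms the orthogonal projector $P=QQ^*$ onto the range of $Y=(AA^*)^qA\Omega$. It returns $PA$ or the rank-$k$ truncated SVD of this matrix, denoted $[PA]_k$. We write $\norm{\cdot}$ for the spectral norm.

For $q=0$ and $k,p\ge2$, the main theorem of~\cite{HMT} states that
\begin{equation}\label{eq:hmt}
\E\norm{A-PA}\le\Big[1+\frac{4\sqrt{\ell r}}{p-1}\Big]\sigma_{k+1}.
\end{equation}
The detailed versions \cite[Cor.~10.10 and Thm.~9.3]{HMT} give, for every $q$,
\begin{equation}\label{eq:hmt2}
\E\norm{A-PA}\le B^{1/s}\sigma_{k+1}
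\quad\text{and}\quad
\E\norm{A-[PA]_k}\le(1+B^{1/s})\,\sigma_{k+1},
\end{equation}
where $B=1+\sqrt{k/(p-1)}+\mathrm e\sqrt{\ell(r-k)}/p$.

\subsection{Performance analysis}

Define
\[
\Gamma=\frac{\sqrt{\ell(r-k)}+\sqrt{k(r-\ell)}}{p}
\quad\text{and}\quad
c=\frac{(s-1)^{s-1}}{s^s},
\]
with $c=1$ when $s=1$. For $w\ge1$, let $\varphi_q(w)$ be the root $\varphi\ge1$ of
\begin{equation}\label{eq:phi}
\varphi^{4q}(\varphi^2-1)=c\,(w^2-1).
\end{equation}
In particular, $\varphi_0(w)=w$.

\begin{theorem}[Average spectral error]\label{thm:main}
Let $A$ be real, and assume that $k\ge1$, $p\ge1$, and $k+p<r$. For every $q\ge0$,
\begin{align}
\E\norm{A-PA}&\le\varphi_q(\Gamma)\,\sigma_{k+1},\label{eq:main1}\\
\E\norm{A-[PA]_k}&\le\min\Big\{\Gamma^{1/s},\ \sqrt{1+\varphi_q(\Gamma)^2}\Big\}\,\sigma_{k+1}.\label{eq:main2}
\end{align}
The first bound is sharp in the following sense. Replace $(k,p,r)$ by $(Jk,Jp,Jr)$, which leaves $\Gamma$ unchanged. As $J\to\infty$, the supremum over $A$ of $\E\norm{A-PA}/\sigma_{Jk+1}$ converges to $\varphi_q(\Gamma)$.
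\end{theorem}

Since $\Gamma\le2\sqrt{\ell r}/p$, the case $q=0$ improves~\eqref{eq:hmt} by more than a factor of two. It also admits $p=1$, and it covers the truncated output with the same sharp constant. For $q\ge1$, the factor in~\eqref{eq:main2} is at most $1.38\,\varphi_q(\Gamma)$, and its ratio to $\varphi_q(\Gamma)$ tends to one as $\Gamma\to\infty$. Here are the factors multiplying $\sigma_{k+1}$ when $r=10^6$ and $k=p=100$.

\begin{center}
\begin{tabular}{|l|cc|cc|}\hline
&\multicolumn{2}{c|}{$q=0$}&\multicolumn{2}{c|}{$q=1$}\\
&$PA$&$[PA]_k$&$PA$&$[PA]_k$\\\hline
Bounds \eqref{eq:hmt2}&386.4&387.4&7.28&8.28\\
Theorem~\ref{thm:main}&241.4&241.4&4.57&4.67\\\hline
\end{tabular}
\end{center}

Our treatment of truncation begins with an inequality that involves no randomness.

\begin{theorem}[Truncation inequality]\label{thm:trunc}
For every real or complex matrix $A$, every orthogonal projector $P$, and every $k\ge1$,
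\[
\norm{A-[PA]_k}^2\le\sigma_{k+1}^2+\norm{(I-P)[A]_k}^2 .
\]
\end{theorem}

It follows that the basic deterministic bound \cite[Thm.~9.1]{HMT} holds unchanged for the truncated output. So does every spectral-norm estimate derived from it for $q=0$, whatever the test matrix. Theorem~\ref{thm:powertrunc} gives the analog for the power scheme.

The last result takes the whole spectrum into account.

\begin{theorem}[Average error for a given spectrum]\label{thm:spec}
Let $A\ne0$ be real, let $q=0$, and define
\[
d(\lambda)=\frac{\sigma_1^2}{\sigma_1^2+\lambda}+\sum_{j\ge1}\frac{\sigma_j^2}{\sigma_j^2+\lambda}.
\]
For each $\lambda\notin[-\sigma_1^2,0]$ with $d(\lambda)<\ell$,
\[
\E\norm{A-PA}\le\Big(\frac{\lambda\,d(\lambda)}{\ell-d(\lambda)}\Big)^{1/2}.
\]
If $\operatorname{rank}A>\ell$ and we replace $(A,\ell)$ by $(A\otimes I_J,J\ell)$, then the ratio of the left side to the infimum of the right side tends to one as $J\to\infty$.
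\end{theorem}

Two questions remain open here. For $q\ge1$, we do not determine the exact worst case of the truncated output; asymptotically it lies between the factors in~\eqref{eq:main1} and~\eqref{eq:main2}. We also expect that the first term of $d(\lambda)$, which counts $\sigma_1$ twice, can be dropped, but we have not proved this.

\subsection{Outline of paper}

Section~\ref{sec:related} reviews earlier work. Sections~\ref{sec:prelim} and~\ref{sec:det} contain the deterministic analysis. Section~\ref{sec:gauss} specializes to Gaussian test matrices, and the appendix proves the random matrix estimates.

\section{Related work and historical context}\label{sec:related}

\subsection{Worst-case analysis}

For $q=0$, Witten and Cand\`es~\cite{WC} identified the worst-case spectral error as a random variable $W$. They estimated its mean within a constant factor when $r$ is large and $p$ is proportional to $k$. They also bounded the error of the power scheme by $W^{1/s}$ and asked whether this is tight. Theorem~\ref{thm:power} shows that the correct quantity is $\varphi_q(W)$. The number $\Gamma$ comes from the edge of Wachter's limit law~\cite{Wac}; what we add is that it bounds $\E W$ in every dimension.

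Epperly and Webber~\cite{EW} recently obtained sharp worst-case bounds in the Frobenius norm, and they point out that~\cite{WC} lacks a sharp estimate of the spectral-norm mean. Tropp and Webber~\cite{TW} give dimension-free bounds for subspace iteration and block Krylov methods.

\subsection{Truncation}

The authors of~\cite{HMT} observed that their additive term $\sigma_{k+1}$ is seldom visible in practice and left its explanation open. An orthogonality argument reduces the loss to a factor $\sqrt2$; see~\cite{BDM}. The closest precedent for Theorem~\ref{thm:trunc} is due to Gu~\cite[\S3]{Gu}. He proved the same inequality with the Frobenius norm of $(I-P)[A]_k$ on the right, and he noted that this mixture of norms may weaken his results. Our last term can be smaller than his by a factor of $k$. Saibaba~\cite{Sai} gives bounds that depend on a gap. Musco and Musco~\cite{MM} proved that $q=\mathrm O(\varepsilon^{-1}\log n)$ iterations give relative error $\varepsilon$ after truncation, with an unspecified constant.

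\subsection{Dependence on the spectrum}

Hinrichs et al.~\cite{HKNPU} study the radius of a random section of an ellipsoid, which is the error for $q=0$, and obtain bounds with absolute constants. Precise approximations for the Frobenius error appear in~\cite{DLLM,AGH}. Wang and Townsend~\cite{WT} compute the law of the largest principal angle.

\subsection{Origins of the techniques}

The use of a Sylvester equation to control Ritz vectors is classical; see~\cite{Nak}. Lemma~\ref{lem:hardy} is a standard Hardy space estimate, which we use in the manner of the matrix arithmetic--geometric mean inequality~\cite{BD}. The scalar maximization behind~\eqref{eq:phi} is familiar from the power method~\cite{KW}. Our probabilistic arguments start from Gordon's comparison theorem~\cite{Gor}. Exponential and other moment functionals in Gaussian comparisons appear in~\cite{Vit,AL}, and bounding a Gaussian supremum by a distance is a standard step~\cite{ALMT}. Inequalities of the type~\eqref{eq:var} are known for ratios of parabolic cylinder functions~\cite{Seg}.

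\section{Linear algebraic preliminaries}\label{sec:prelim}

In this section and the next, matrices may be complex. Real data are a special case.

\subsection{Setup}

Components of vectors in $\mathbb C^m$ always refer to a basis of left singular vectors of $A$. Thus $H=AA^*=\diag(a_i)$, where $a_i=\sigma_i^2$ and $a_i=0$ for $i>r$. When $\sigma_{k+1}>0$, our proofs scale $A$ so that $\sigma_{k+1}=1$, and we put
\[
\alpha_i=a_i-1\ge0\quad(i\le k),\qquad \beta_j=1-a_j\in[0,1]\quad(j>k).
\]

Let $V$ contain the first $r$ right singular vectors, and set $G=V^*\Omega$. Write $\Omega_1$ for the first $k$ rows of $G$ and $\Omega_2$ for the others. Partition vectors $x=(x_{(1)},x_{(2)})\in\mathbb C^r$ in the same way. Whenever a test matrix is involved, we assume that $\ell<r$ and that $\Omega_1$ has full row rank. Define
\[
W=\max\big\{\norm{x}/\norm{x_{(2)}}:\ G^*x=0,\ x\ne0\big\}.
\]
This is the secant of the largest principal angle between the first $k$ coordinates and $\range(G)$.

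A vector $w$ is orthogonal to $\range(Y)$ precisely when $x=(\sigma_i^sw_i)_{i\le r}$ satisfies $G^*x=0$. In that case,
\begin{equation}\label{eq:kernel}
x_{(1)}=-(\Omega_2\Omega_1^\dagger)^*x_{(2)}
\quad\text{and}\quad
\norm{x_{(1)}}^2\le(W^2-1)\norm{x_{(2)}}^2 .
\end{equation}

\subsection{The discarded Ritz vectors}

Let $P$ be any orthogonal projector, and assume that $\sigma_{k+1}=1$. Split $\mathcal Z=\range(P)$ into $\mathcal X=\range([PA]_k)$ and its orthogonal complement $\mathcal Y$ in $\mathcal Z$. Both subspaces are invariant under $PHP$, and $[PA]_k$ is the projection of $A$ onto $\mathcal X$. Hence
\begin{equation}\label{eq:err}
\norm{A-[PA]_k}^2=\max_{u\perp\mathcal X,\ \norm u=1}u^*Hu
\le1+\max_{u\perp\mathcal X,\ \norm u=1}\sum_{i\le k}\alpha_i|u_i|^2 .
\end{equation}

Let $N$ be the compression of $I-H$ to $\mathcal Y$. It is positive semidefinite because $\sigma_{k+1}(PA)\le1$. For $y\in\mathcal Y$, define the residual
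\[
Ry=(I-P)(H-I)y=(H-I)y+Ny\in\mathcal Z^\perp .
\]
Each $u\perp\mathcal X$ has the form $u=w+y$ with $w\perp\mathcal Z$ and $y\in\mathcal Y$. We associate to it the rational function
\begin{equation}\label{eq:f}
f(\zeta)=w+R(N+\zeta)^{-1}y ,
\end{equation}
which has no poles in $\operatorname{Re}\zeta>0$. Since $(Ry')_i=((N+\alpha_i)y')_i$ for $y'\in\mathcal Y$ and $i\le k$,
\begin{equation}\label{eq:interp}
f(\zeta)\in\mathcal Z^\perp
\quad\text{and}\quad
f_i(\alpha_i)=u_i\quad\text{whenever }\alpha_i>0 .
\end{equation}
In words, each leading component of $u$ is a component of a vector in $\mathcal Z^\perp$, where the algorithm gives us control. The vector varies with $i$. The next lemma handles this variation without losing a factor of $k$.

\begin{lemma}[Point evaluation]\label{lem:hardy}
Let $F$ be a scalar rational function that vanishes at infinity and has no poles in $\operatorname{Re}\zeta\ge\gamma$. For real $\alpha>\gamma$,
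\[
4(\alpha-\gamma)|F(\alpha)|^2\le\frac1\pi\int_{\mathbb R}|F(\gamma+\mathrm i\omega)|^2\dd\omega .
\]
\end{lemma}

\begin{proof}
Cauchy's formula gives $F(\alpha)=\frac1{2\pi}\int F(\gamma+\mathrm i\omega)(\alpha-\gamma-\mathrm i\omega)^{-1}\dd\omega$. Apply the Cauchy--Schwarz inequality.
\end{proof}

We also use the following integrals, valid for $b,\mu>0$:
\begin{equation}\label{eq:integrals}
\frac1\pi\int_{\mathbb R}\frac{\dd\omega}{b^2+\omega^2}=\frac1b,\qquad
\frac1\pi\int_{\mathbb R}\frac{\dd\omega}{(b^2+\omega^2)(\mu^2+\omega^2)}=\frac1{\mu b(b+\mu)} .
\end{equation}

\section{Error bounds via linear algebra}\label{sec:det}

\subsection{The truncation inequality}

\begin{proof}[Proof of Theorem~\ref{thm:trunc}]
If $\sigma_{k+1}=0$, both sides equal $\norm{(I-P)A}^2$. So take $\sigma_{k+1}=1$. With $T=\norm{(I-P)[A]_k}^2$, we have
\begin{equation}\label{eq:T0}
\sum_{i\le k}a_i|w_i|^2\le T\norm w^2\quad\text{for all }w\perp\mathcal Z .
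\end{equation}
Let $\delta$ be the least nonnegative number such that $\sum_{i\le k}a_i\alpha_i|y_i|^2\le\delta\norm y^2$ for all $y\in\mathcal Y$. The main task is to show that $\delta\le T$, and we may assume that $\delta>0$.

The identity $(H-I)^2=H(H-I)+(I-H)$ yields
\[
\norm{Ry}^2\le\norm{(H-I)y}^2\le y^*(N+\delta)y\quad\text{for }y\in\mathcal Y,
\]
because $a_j(a_j-1)\le0$ for $j>k$. Choose a unit vector $y$ that attains $\delta$. Form $f$ as in~\eqref{eq:f} with $w=0$, and put $\gamma=\delta/2$. Apply Lemma~\ref{lem:hardy} to each $f_i$ with $\alpha_i>\gamma$, and use \eqref{eq:interp}, \eqref{eq:T0}, and~\eqref{eq:integrals}:
\[
4\sum_{i\le k}a_i(\alpha_i-\gamma)_+|y_i|^2
\le\frac T\pi\int\norm{f(\gamma+\mathrm i\omega)}^2\dd\omega
\le T\,y^*(N+\delta)(N+\gamma)^{-1}y\le2T .
\]
Moreover, $\sum_{i\le k}a_i|y_i|^2\le y^*Hy\le1$. Thus $\delta\le T/2+\gamma$, which means that $\delta\le T$.

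Finally, let $u=w+y$ be any vector orthogonal to $\mathcal X$. The Cauchy--Schwarz inequality gives $\alpha_i|w_i+y_i|^2\le a_i|w_i|^2+a_i\alpha_i|y_i|^2$. Therefore
\[
\sum_{i\le k}\alpha_i|u_i|^2\le T\norm w^2+\delta\norm y^2\le T\norm u^2 .
\]
Insert this estimate into~\eqref{eq:err}.
\end{proof}

\subsection{Analysis of the power scheme}

From now on, $P$ is the projector onto $\range(Y)$, and $\sigma_{k+1}>0$.

\begin{theorem}[Worst case of the power scheme]\label{thm:power}
For every $q\ge0$ and every test matrix,
\[
\norm{A-PA}\le\varphi_q(W)\,\sigma_{k+1}.
\]
If $A$ is real and $\Omega$ is standard Gaussian, the law of $W$ depends only on $k,\ell,r$, and
\[
\sup_A\,\mathbb P\{\norm{A-PA}>\rho\,\sigma_{k+1}\}=\mathbb P\{\varphi_q(W)>\rho\}\quad\text{for each }\rho>1 .
\]
\end{theorem}

The case $q=0$ is the theorem of~\cite{WC} in different coordinates.

\begin{proof}
Take $\sigma_{k+1}=1$. For $t>0$, calculus shows that
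\begin{equation}\label{eq:scalar}
\sup_{a>0}\,(a-t)a^{-s}=c\,t^{1-s}.
\end{equation}
The supremum is attained at $a=st/(s-1)$ if $q\ge1$, and it is approached as $a\to\infty$ if $q=0$. Put $t=\varphi_q(W)^2$. For $w\perp\range(Y)$, relations \eqref{eq:scalar}, \eqref{eq:kernel}, and~\eqref{eq:phi} give
\[
\sum_{i\le k}(a_i-t)|w_i|^2\le c\,t^{1-s}(W^2-1)\norm{x_{(2)}}^2=(t-1)\norm{x_{(2)}}^2\le\sum_{j>k}(t-a_j)|w_j|^2 .
\]
Thus $w^*Hw\le t\norm w^2$, which is the first claim.

For the second, $G$ is standard Gaussian by rotational invariance. Let $t=\rho^2$, and let $A$ have $k$ singular values equal to $\sqrt a>\rho$ and $r-k$ equal to one. Writing $w^*(H-t)w$ in terms of $x$, we see that
\begin{equation}\label{eq:extremal}
\norm{A-PA}^2>t\quad\Longleftrightarrow\quad(a-t)a^{-s}(W^2-1)>t-1 .
\end{equation}
Take the supremum over $a$ using~\eqref{eq:scalar}.
\end{proof}

\subsection{Analysis of the truncated power scheme}

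For $j>k$, define modified singular values
\[
\tilde\sigma_j=\sigma_j\quad(q=0),\qquad
\tilde\sigma_j=\sigma_j^s\big[1+s(1-\sigma_j^2/\sigma_{k+1}^2)\big]^{1/2}\quad(q\ge1).
\]
Set $\widetilde\Sigma_2=\diag(\tilde\sigma_{k+1},\dots,\tilde\sigma_r)$. Since $a^{-s}\ge1+s(1-a)$ for $a>0$, we have $\norm{\widetilde\Sigma_2}=\sigma_{k+1}^s$.

\begin{theorem}[Truncated power scheme]\label{thm:powertrunc}
For every $q\ge0$ and every test matrix,
\[
\norm{A-[PA]_k}^{2s}\le\sigma_{k+1}^{2s}+\norm{\widetilde\Sigma_2\Omega_2\Omega_1^\dagger}^2
\quad\text{and}\quad
\norm{A-[PA]_k}\le W^{1/s}\sigma_{k+1}.
\]
\end{theorem}

The second estimate is the bound that~\cite{WC} obtained for the untruncated output.

\begin{proof}
Take $\sigma_{k+1}=1$, and let $T$ be either $\norm{\widetilde\Sigma_2\Omega_2\Omega_1^\dagger}^2$ or $W^2-1$. If $q=0$, then~\eqref{eq:kernel} shows that $\norm{(I-P)[A]_k}^2\le T$, and Theorem~\ref{thm:trunc} applies.

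Suppose that $q\ge1$, so $s\ge3$. In~\eqref{eq:kernel}, we can write $x_{(2)}=\widetilde\Sigma_2v$ with $v_j=w_j(1+s\beta_j)^{-1/2}$. For either choice of $T$, it follows that
\begin{equation}\label{eq:T1}
\sum_{i\le k}a_i^s|w_i|^2\le T\sum_{j>k}\frac{|w_j|^2}{1+s\beta_j}\quad\text{for all }w\perp\mathcal Z .
\end{equation}
Let $\delta$ be the last maximum in~\eqref{eq:err}, attained at a unit vector $u=w+y$, and put $t=1+\delta$. It suffices to prove that $t^s-1\le T$ when $\delta>0$.

First, we bound the function $f$ from~\eqref{eq:f}. With $y_\zeta=(N+\zeta)^{-1}y$, its trailing components are $f_j=(w+Ny_\zeta)_j-\beta_j(y_\zeta)_j$. By the Cauchy--Schwarz inequality,
\[
\frac{|f_j|^2}{1+s\beta_j}\le|(w+Ny_\zeta)_j|^2+\frac{\beta_j}{s}|(y_\zeta)_j|^2 .
\]
Since $y_\zeta\in\mathcal Y$, the definitions of $N$ and $\delta$ give
\[
\sum_{j>k}\beta_j|(y_\zeta)_j|^2=y_\zeta^*Ny_\zeta+\sum_{i\le k}\alpha_i|(y_\zeta)_i|^2\le y_\zeta^*(N+\delta)y_\zeta .
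\]
Apply~\eqref{eq:T1} to $f(\zeta)$, and recall that $w\perp Ny_\zeta$, to obtain
\begin{equation}\label{eq:pointwise}
\sum_{i\le k}a_i^s|f_i(\zeta)|^2\le T\Big(\norm w^2+y_\zeta^*\big[N^2+(N+\delta)/s\big]y_\zeta\Big).
\end{equation}

Second, we choose a line and a weight. Set
\[
\epsilon=t^{-s/2},\qquad\gamma=\delta-\frac ts(1-\epsilon),\qquad\mu=\frac ts(1+\epsilon).
\]
Bernoulli's inequality $t\epsilon\ge1+(1-s/2)\delta$ shows that $\gamma\ge\delta/2$ and $\gamma+\mu\ge2/s$. Consequently,
\[
N^2+(N+\delta)/s\preccurlyeq(N+\gamma)(N+\gamma+\mu).
\]
Integrate~\eqref{eq:pointwise} along $\zeta=\gamma+\mathrm i\omega$ against $\pi^{-1}(\mu^2+\omega^2)^{-1}\dd\omega$. By~\eqref{eq:integrals}, the right side is at most $T(\norm w^2+\norm y^2)/\mu=T/\mu$. On the left, apply Lemma~\ref{lem:hardy} to $f_i(\zeta)/(\zeta-\gamma+\mu)$ and use~\eqref{eq:interp}. Thus
\begin{equation}\label{eq:weighted}
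\sum_{i\le k:\ \alpha_i>\gamma}\frac{4a_i^s}{(\alpha_i-\gamma+\mu)^2}\,(\alpha_i-\gamma)|u_i|^2\le\frac T\mu .
\end{equation}

Third, another application of Bernoulli's inequality gives
\[
\alpha_i-\gamma+\mu=\frac{2t}s\Big[1+\frac s2\Big(\frac{a_i}t-1\Big)\Big]\le\frac{2t}s\Big(\frac{a_i}t\Big)^{s/2}.
\]
Hence each fraction on the left of~\eqref{eq:weighted} is at least $s^2t^{s-2}$. Also, $\sum_{i\le k}(\alpha_i-\gamma)_+|u_i|^2\ge\delta-\gamma$. We conclude that
\[
T\ge\mu s^2t^{s-2}(\delta-\gamma)=t^s(1-\epsilon^2)=t^s-1 .\qedhere
\]
\end{proof}

\section{Gaussian test matrices}\label{sec:gauss}

All matrices in this section are real, and $G$ is an $r\times\ell$ standard Gaussian matrix.

\subsection{Technical background}

We need three estimates, whose proofs appear in Appendix~\ref{app}. For a positive semidefinite $r\times r$ matrix $K$ and $\ell<r$, define
\[
X(K)=\min\{x^*Kx:\ \norm x=1,\ G^*x=0\}.
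\]

\begin{proposition}[Expected norm of a pseudoinverse]\label{prop:pinv}
If $1\le k<\ell$, then $\E\norm{\Omega_1^\dagger}\le1/(\sqrt\ell-\sqrt k)$.
\end{proposition}

\begin{proposition}[Expected secant]\label{prop:sec}
If $1\le k<\ell<r$, then $\E W\le\Gamma$.
\end{proposition}

\begin{proposition}[Random compression]\label{prop:comp}
Let $K$ be positive definite, let $\nu>0$, and suppose that $D=1+\nu\tr(K+\nu)^{-1}<\ell$. Then $\E X(K)^{-1/2}\le(\nu\ell/D-\nu)^{-1/2}$.
\end{proposition}

Proposition~\ref{prop:pinv} replaces the bound $\mathrm e\sqrt\ell/p$ of \cite[Prop.~10.2]{HMT} by $(\sqrt\ell+\sqrt k)/p$.

\subsection{Average-case analysis}

Besides the theorems in the overview, we obtain a dimension-free estimate. For $q=0$, it strengthens \cite[Thm.~10.6]{HMT} and extends it to the truncated output.

\begin{corollary}[Dimension-free bound]\label{cor:free}
Under the hypotheses of Theorem~\ref{thm:main}, with $k,p\ge2$ and $\sigma_{k+1}>0$,
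\[
\E\norm{A-[PA]_k}^s\le\Big(1+\sqrt{\frac k{p-1}}\Big)\sigma_{k+1}^s+\frac{\sqrt{k+p}+\sqrt k}{p}\Big(\sum_{j>k}\tilde\sigma_j^2\Big)^{1/2}.
\]
\end{corollary}

We turn to the proofs. The sharpness claims are treated in \S\ref{sec:sharp}.

\begin{proof}[Proof of Corollary~\ref{cor:free}]
By \cite[Props.~10.1--10.2]{HMT} and the independence of $\Omega_1$ and $\Omega_2$,
\[
\E\norm{\widetilde\Sigma_2\Omega_2\Omega_1^\dagger}\le\norm{\widetilde\Sigma_2}\sqrt{k/(p-1)}+\norm{\widetilde\Sigma_2}_{\rm F}\,\E\norm{\Omega_1^\dagger}.
\]
Combine this bound with Theorem~\ref{thm:powertrunc} and Proposition~\ref{prop:pinv}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main1} and \eqref{eq:main2}]
The matrix $\Omega_1$ has full row rank almost surely. If $\sigma_{k+1}=0$, both errors then vanish, so take $\sigma_{k+1}=1$. Theorem~\ref{thm:powertrunc}, Jensen's inequality, and Proposition~\ref{prop:sec} give $\E\norm{A-[PA]_k}\le\Gamma^{1/s}$. Since $\norm{A-PA}\le\norm{A-[PA]_k}$, this settles the case $q=0$.

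For $q\ge1$, we claim that the increasing function $\varphi_q^2$ is concave. Its inverse is $t\mapsto(\Pi(t)/c)^{1/2}$, where $\Pi(t)=c+t^s-t^{s-1}$. We must therefore check that $2\Pi\Pi''\ge(\Pi')^2$ for $t\ge1$. With $z=s(t-1)$, this condition reads
\[
2(2+z)\,(s-1)\big(ct^{1-s}+t-1\big)\ge(1+z)^2 .
\]
Now $(s-1)c=(1-1/s)^s\ge1/4$ and $t^{1-s}\ge1-(s-1)(t-1)$. Hence
\[
(s-1)\big(ct^{1-s}+t-1\big)\ge\tfrac14+\tfrac34(s-1)(t-1)\ge\tfrac14+\tfrac z2 ,
\]
and the claim follows.

Theorem~\ref{thm:power} and Jensen's inequality now yield $\E\norm{A-PA}^2\le\varphi_q(\Gamma)^2$, which implies~\eqref{eq:main1}. The matrices $A-PA$ and $PA-[PA]_k$ have orthogonal ranges, so $\norm{A-[PA]_k}^2\le\norm{A-PA}^2+1$. This completes the proof of~\eqref{eq:main2}.
\end{proof}

To justify the constant $1.38$ quoted in the overview, note that~\eqref{eq:phi} implies $\Gamma^2\le\varphi_q(\Gamma)^{2s}/c$, and that $c^{-1/(2s)}\le(27/4)^{1/6}$ for $s\ge3$.

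\begin{proof}[Proof of the bound in Theorem~\ref{thm:spec}]
If $\operatorname{rank}A\le\ell$, the error vanishes almost surely. Otherwise, discard the zero singular values and set $K=\diag(\sigma_j^{-2})$. The description of $\range(Y)^\perp$ in \S\ref{sec:prelim} shows that
\begin{equation}\label{eq:X}
\norm{A-PA}=X(K)^{-1/2}.
\end{equation}
Put $x_0=\ell/(\lambda d(\lambda))-1/\lambda>0$. We must show that $\E X(K)^{-1/2}\le x_0^{-1/2}$. This is trivial if $x_0\le\sigma_1^{-2}$, so assume the contrary.

Take $u>0$ slightly below $\sigma_1^{-2}$, and put $\nu=u+1/\lambda>0$. For the matrix $K-u$, the quantity $D$ in Proposition~\ref{prop:comp} satisfies
\[
D/\nu=1/\nu+\tr(K+1/\lambda)^{-1}\to\lambda d(\lambda)\quad\text{as }u\uparrow\sigma_1^{-2}.
\]
Hence $x_u=\nu\ell/D-1/\lambda$ tends to $x_0$. In particular, $x_u>u$ eventually, which is the condition $D<\ell$. The proposition gives $\E(X(K)-u)^{-1/2}\le(x_u-u)^{-1/2}$. The map $y\mapsto y(1+uy^2)^{-1/2}$ is concave and increasing, so Jensen's inequality yields $\E X(K)^{-1/2}\le x_u^{-1/2}$. Take the limit.
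\end{proof}

\subsection{Sharpness}\label{sec:sharp}

The lower bounds use a standard consequence of asymptotic freeness \cite{CS}, \cite[Lect.~14]{NS}. Fix $K$ and $\ell<r$, and compress $K\otimes I_J$ to a uniformly random subspace of codimension $J\ell$. As $J\to\infty$, the empirical spectral measure converges weakly in probability to a compactly supported law $\mu$. Its $R$-transform is $R_\mu(z)=R_K((1-\ell/r)z)$, where $R_K$ is that of the spectral measure of $K$. Equivalently, the functions
\[
\psi(u)=\tr(K-u)^{-1}\quad\text{and}\quad\Psi(x)=(r-\ell)\int\frac{\dd\mu(t)}{t-x}
\]
satisfy $\Psi(u+\ell/\psi(u))=\psi(u)$ for all sufficiently negative $u$.

\begin{lemma}\label{lem:edge}
Let $x_*=\sup\{u+\ell/\psi(u):u<\lambda_{\min}(K)\}$. With $J\ell$ samples, $\mathbb P\{X(K\otimes I_J)\le x_*+\varepsilon\}\to1$ for each $\varepsilon>0$.
\end{lemma}

\begin{proof}
It suffices to show that $\min\operatorname{supp}\mu\le x_*$. If not, the identity for $\Psi$ extends analytically to all $u<\lambda_{\min}(K)$. Then $\psi(u)\le\Psi(x_*)<\infty$ on this interval. But $\psi$ is unbounded there.
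\end{proof}

For Theorem~\ref{thm:spec}, take $K$ as in~\eqref{eq:X} and substitute $u=-1/\lambda$. Then $u+\ell/\psi(u)=(\ell-d_0)/(\lambda d_0)$, where $d_0$ denotes $d(\lambda)$ without its first term. That term is negligible after replication, so the optimized upper bound has limit superior at most $x_*^{-1/2}$. By the lemma, the mean error has limit inferior at least $x_*^{-1/2}$. This proves the last claim of the theorem.

For Theorem~\ref{thm:main}, take $K=\diag(0_k,I_{r-k})$, so that $X(K)=W^{-2}$. The angle $\theta=\arcsin\sqrt{\ell/r}-\arcsin\sqrt{k/r}$ lies in $(0,\pi/2)$ and satisfies
\begin{equation}\label{eq:theta}
\sin\theta=1/\Gamma,\qquad\sqrt k\cos\theta+\sqrt{r-k}\sin\theta=\sqrt\ell,\qquad\sqrt{r-k}\cos\theta-\sqrt k\sin\theta=\sqrt{r-\ell}.
\end{equation}
The Cauchy--Schwarz inequality applied to the middle relation gives $\ell\le\psi(u)(\sin^2\theta-u)$ for $u<0$. Hence $x_*\le\Gamma^{-2}$, and $W\ge\Gamma-\varepsilon$ with probability tending to one.

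Given $1<t<\varphi_q(\Gamma)^2$, use~\eqref{eq:scalar} to choose $a$ with $(a-t)a^{-s}(\Gamma^2-1)>t-1$. By~\eqref{eq:extremal}, the corresponding matrices have error above $\sqrt t$ with probability tending to one. This completes the proof of Theorem~\ref{thm:main}.

\appendix
\section{On Gaussian matrices}\label{app}

\subsection{A comparison for reciprocal moments}

Let $S$ be a compact subset of the unit sphere in $\mathbb R^r$, and let $\phi\ge0$ be continuous on $S$. Define
\[
\Xi=\min_{x\in S}\big(\phi(x)+\norm{G^*x}\big).
\]
Let $g\in\mathbb R^r$ and $Z\in\mathbb R$ be standard Gaussian, let $\chi_\ell$ be a chi variable with $\ell$ degrees of freedom, and take these independent of each other and of $G$. Gordon's theorem \cite[Lem.~3.1]{Gor} states that, for all real $t$,
\begin{equation}\label{eq:gordon}
\mathbb P\{\Xi+Z\ge t\}\ge\mathbb P\Big\{\chi_\ell-\max_{x\in S}\big(g^*x-\phi(x)\big)\ge t\Big\}.
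\end{equation}

Suppose that $\Delta=\Delta(g)$ satisfies $0\le\Delta\le\norm g+\text{const}$ and $\Delta\ge\max_{x\in S}(g^*x-\phi(x))$. For $0<z\le1$, write $\E_z$ for the expectation under the probability measure with density proportional to $\mathrm e^{(1-z^2)\Delta^2/2}$ with respect to the law of $g$.

\begin{proposition}\label{prop:master}
If $z^2\E_z\Delta^2\le\kappa<\ell$ for all $z\in(0,1]$, then $\E\Xi^{-1}\le1/(\sqrt\ell-\sqrt\kappa)$.
\end{proposition}

\begin{proof}
Let $h(\eta)=\E\mathrm e^{-\eta\chi_\ell}$. For $\eta\ge0$, the comparison~\eqref{eq:gordon} implies that $\mathrm e^{\eta^2/2}\E\mathrm e^{-\eta\Xi}\le h(\eta)\E\mathrm e^{\eta\Delta}$. Divide by $\mathrm e^{\eta^2/2}$ and integrate over $\eta$ to obtain
\[
\E\Xi^{-1}\le\E\Lambda(\Delta),\quad\text{where}\quad\Lambda(y)=\int_0^\infty\mathrm e^{\eta y-\eta^2/2}h(\eta)\dd\eta .
\]
Integration by parts in the chi density gives $h''=\eta h'+\ell h$. Therefore
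\[
\frac{\mathrm d}{\mathrm d\eta}\Big[\mathrm e^{\eta y-\eta^2/2}(h'-yh)\Big]=\mathrm e^{\eta y-\eta^2/2}(\ell-y^2+\eta y)\,h ,
\]
and integration yields $(\ell-y^2)\Lambda+y\Lambda'=\E\chi_\ell+y$. Solving with the integrating factor $y^{\ell-1}\mathrm e^{-y^2/2}$, we find that
\[
\Lambda(y)=\int_0^1z^{\ell-1}(\E\chi_\ell+zy)\,\mathrm e^{(1-z^2)y^2/2}\dd z\quad\text{for }y\ge0 .
\]
Put $L(z)=\E\mathrm e^{(1-z^2)\Delta^2/2}$. Since $L(1)=1$ and $-(\log L)'=z\E_z\Delta^2\le\kappa/z$, we have $L(z)\le z^{-\kappa}$. Also, $z\E_z\Delta\le\sqrt\kappa$ and $\E\chi_\ell\le\sqrt\ell$. Thus
\[
\E\Lambda(\Delta)\le(\sqrt\ell+\sqrt\kappa)\int_0^1z^{\ell-\kappa-1}\dd z=\frac1{\sqrt\ell-\sqrt\kappa}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pinv}]
Use the full sphere in $\mathbb R^k$, with $\phi=0$ and $\Delta=\norm g$. Then $\Xi^{-1}=\norm{\Omega_1^\dagger}$ and $z^2\E_z\Delta^2=k$.
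\end{proof}

\subsection{The largest principal angle}

\begin{lemma}\label{lem:chi}
Let $b\ge1$ be an integer, let $0<\tau\le\sqrt{b-1/2}$, and form $\E_z$ with $\Delta=|\chi_b-\tau|$. Then $z^2\E_z\Delta^2\le(\sqrt b-\tau)^2+z/2$.
\end{lemma}

\begin{proof}
Under $\E_z$, the variable $z\chi_b$ has density proportional to $y^{b-1}\mathrm e^{-y^2/2-\eta y}$ on $y>0$, where $\eta=\tau(1/z-z)$. Let $M$ and $v$ be the mean and variance of this density, viewed as functions of $\eta\ge0$. Then $M'=-v$, and integration by parts gives $M(M+\eta)=b-v$. Differentiating twice,
\[
v'=(2M+\eta)v-M\quad\text{and}\quad v''=(2M+\eta)v'+2v(1-v).
\]
The Brascamp--Lieb inequality~\cite{BL} gives $v\le1$, because the density is $\mathrm e^{-y^2/2}$ times a log-concave function. If $v'$ were positive at some point, it would increase thereafter, and $v$ would be unbounded. Hence $v'\le0$; that is,
\begin{equation}\label{eq:var}
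v\le M/(2M+\eta)\le1/2 .
\end{equation}

Put $u=\sqrt{b-v}\ge\tau$. The numbers $M$ and $z\tau$ are the values at $u$ and $\tau$ of the increasing $1$-Lipschitz map $y\mapsto(\sqrt{\eta^2+4y^2}-\eta)/2$. So $0\le M-z\tau\le u-\tau$, and
\[
z^2\E_z\Delta^2=(M-z\tau)^2+v\le(u-\tau)^2+v=(\sqrt b-\tau)^2+2\tau(\sqrt b-u)\le(\sqrt b-\tau)^2+\frac{\tau v}u .
\]
Finally, $2M+\eta\ge2u$ and $u^2=M(M+\eta)$. Therefore~\eqref{eq:var} yields
\[
\frac{\tau v}{u}\le\frac{\tau}{2(M+\eta)}\le\frac{\tau}{2(z\tau+\eta)}=\frac z2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sec}]
Let $b=r-k$, take $\theta$ from~\eqref{eq:theta}, and set
\[
\tau=\sqrt b-\sqrt k\tan\theta=\sqrt{r-\ell}/\cos\theta>0 .
\]
This choice meets the hypothesis of Lemma~\ref{lem:chi}, because
\[
b-\tau^2=\sqrt k\tan\theta\,(\sqrt b+\tau)\ge\frac{\sqrt k\,(\sqrt b+\sqrt{r-\ell})}{\Gamma}\ge p\sqrt{k/\ell}\ge\frac1{\sqrt2}.
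\]

Take $\phi(x)=\tau\norm{x_{(2)}}$, and let $S$ be the \emph{hemisphere} on which the first coordinate is nonnegative. The kernel of $G^*$ is symmetric, so $\Xi\le\tau/W$. By the Cauchy--Schwarz inequality, we may choose
\[
\Delta^2=(g_1)_+^2+\sum_{i=2}^kg_i^2+\big(\norm{g_{(2)}}-\tau\big)^2 .
\]
The three terms remain independent under $\E_z$. The first two contribute $1/(1+z)$ and $k-1$ to $z^2\E_z\Delta^2$, by direct calculation. The lemma bounds the third by $k\tan^2\theta+z/2$. Since $1/(1+z)+z/2\le1$, Proposition~\ref{prop:master} applies with $\kappa=k/\cos^2\theta$. Relations~\eqref{eq:theta} give $\sqrt\ell-\sqrt\kappa=\tau\sin\theta>0$. We conclude that $\E W\le\tau\E\Xi^{-1}\le1/\sin\theta=\Gamma$.
\end{proof}

\subsection{Random compressions}

\begin{proof}[Proof of Proposition~\ref{prop:comp}]
Take $K=\diag(\xi_i)$. The function $e(t)=\sum_it/(\xi_i+t)$ is concave for $t\ge0$. Put $\tau^2=e'(\nu)$ and $\kappa=D-\tau^2\nu$, so that $1\le\kappa<D$ and
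\begin{equation}\label{eq:tangent}
1+e(t)-\tau^2t\le\kappa\quad\text{for all }t\ge0 .
\end{equation}
Use the full sphere and $\phi(x)=\tau(x^*Kx)^{1/2}$. Then $\Xi\le\tau X(K)^{1/2}$. Each point $y$ of the ellipsoid $\mathcal E=\{y:y^*K^{-1}y\le\tau^2\}$ satisfies $y^*x\le\phi(x)$, so we may take $\Delta=\operatorname{dist}(g,\mathcal E)$.

Let $F(g)=\nabla(\Delta^2/2)$, which is $g$ minus its projection onto $\mathcal E$. This field is Lipschitz and vanishes on $\mathcal E$. Outside $\mathcal E$, we have $F_i=tg_i/(\xi_i+t)$, where $t=t(g)>0$ solves $\sum_i\xi_ig_i^2/(\xi_i+t)^2=\tau^2$. Direct calculation and implicit differentiation give
\[
g^*F=\Delta^2+\tau^2t
\quad\text{and}\quad
\operatorname{div}F=e(t)+\frac{\sum_i\xi_i^2g_i^2(\xi_i+t)^{-4}}{\sum_i\xi_ig_i^2(\xi_i+t)^{-3}}\le e(t)+1 .
\]
By~\eqref{eq:tangent}, the inequality $\Delta^2+\operatorname{div}F-g^*F\le\kappa$ holds almost everywhere. Gaussian integration by parts shows that $\E_z[g^*F-\operatorname{div}F]=(1-z^2)\E_z\Delta^2$. Therefore $z^2\E_z\Delta^2\le\kappa$, and Proposition~\ref{prop:master} gives
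\[
\big(\E X(K)^{-1/2}\big)^2\le\frac{\tau^2}{(\sqrt\ell-\sqrt\kappa)^2}=\frac{D-\kappa}{\nu(\sqrt\ell-\sqrt\kappa)^2}\le\frac D{\nu(\ell-D)} .
\]
The last inequality is equivalent to $(D-\sqrt{\ell\kappa})^2\ge0$.
\end{proof}

\end{document}
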